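\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}[1]{E^{#1^+}_{#1}}

\title[Provability logic and normal measures]{A short proof that $\GL$ can be
complete for the normal measure filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golshani and Zoghifard showed, using infinitely many strong cardinals, that the
provability logic $\GL$ can be complete for the filter sequence of normal
measures. We give a short direct proof, in which the forcing is a Cohen real
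followed by one Easton product. It needs only measurable cardinals of every
finite Mitchell order, and so it also determines the consistency strength.
\end{abstract}

\maketitle

\section{Introduction}

The G\"odel--L\"ob logic $\GL$ is the modal logic of provability in Peano
arithmetic. By a theorem of Segerberg \cite{segerberg}, it is also the logic of
finite strict partial orders. Blass \cite{blass} gave it a set-theoretic
semantics, in which each ordinal $\alpha$ carries a filter, and $\Box\varphi$
holds at $\alpha$ when $\varphi$ holds almost everywhere below $\alpha$. He
proved completeness for the end-segment filters and, from square principles,
for the club filters. He asked whether completeness is possible for the filters
\[
\MM_\alpha=\{X\subseteq\alpha : X\text{ belongs to every normal measure on }\alpha\}.
\]

Golshani and Zoghifard \cite{gz} showed that it is. Their proof rests on a deep
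theorem of Ben-Neria \cite{bn}, which realizes a prescribed well-founded order
as the Mitchell order on a cardinal by means of overlapping extenders,
nonstationary support iterations and core model theory. They combine infinitely
many of Ben-Neria's forcings in a Magidor iteration, and use the resulting
measures to label certain infinite trees introduced by Blass. We use none of
these tools, and prove the following from textbook facts about forcing and
normal measures.

\begin{theorem}\label{main}
Assume that GCH holds, that the normal measures on each cardinal are linearly
ordered by the Mitchell order, and that for every $n<\omega$ some cardinal has
Mitchell order at least $n$. Then, in a set generic extension, $\GL$ is
complete for $\langle\MM_\alpha:\alpha\in On\rangle$.
\end{theorem}

The canonical core models $L[E]$ satisfy the first two hypotheses (see
\cite{steel} for GCH, and \cite{schlutzenberg,goldberg} for linearity). A single
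strong cardinal gives the third, since its Mitchell order is infinite. Thus the
main theorem of \cite{gz} is a special case.

\begin{corollary}[Golshani--Zoghifard]\label{gzcor}
The canonical core model with infinitely many strong cardinals has a generic
extension in which $\GL$ is complete for
$\langle\MM_\alpha:\alpha\in On\rangle$.
\end{corollary}

Theorem \ref{main} also matches the lower bound of Blass, which answers the
question at the end of \cite{gz}.

\begin{corollary}\label{equi}
Over ZFC, the completeness of $\GL$ for $\langle\MM_\alpha:\alpha\in On\rangle$
is equiconsistent with the statement that for every $n<\omega$ some cardinal
has Mitchell order at least $n$.
\end{corollary}

The idea is that every finite partial order is contained in a linear one. So we
start with a linear Mitchell order and delete the unwanted measures. For each
inaccessible $\alpha$ we destroy the stationarity of one set
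$S_\alpha\subseteq\alpha^+$. A normal measure $U$ on $\alpha$ averages the
earlier sets to a set $S_U\subseteq\alpha^+$. The measure survives if
$S_U\subseteq S_\alpha$, and dies if $S_U\setminus S_\alpha$ is stationary. It
remains to represent the partial order by inclusion.

Several ingredients come from earlier work. The lifting argument is that of
Kunen and Paris \cite{kp}. The closest construction is due to Witzany
\cite{witzany}, who embedded a given order in the Mitchell order by supplying
the measure indexed by $k$ with a Cohen subset of $\kappa^+$ for each
$i\preceq k$. An embedding is not enough for completeness, because $\Box$ refers
to all normal measures. Restricting the measures of an extension by destroying
stationary subsets of successor cardinals is an idea of Friedman and Magidor
\cite{fm}. It is used in \cite{bn}, where unwanted measures are also removed by
a last forcing step, and a related club shooting construction appears in
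\cite{fmz}. To exclude new measures we use a case of Hamkins' gap forcing
theorem \cite{hamkins}, putting a Cohen real before the product as Kaplan does
in \cite{kaplan}. Finally, Golshani \cite{golshani} also labels cardinals by
their ground model Mitchell order, in his completeness theorems for a different
family of filters, those of the derived topologies.

Section \ref{prelim} contains the background, and Section \ref{proof} the proof
of Theorem \ref{main}. In Section \ref{remarks} we deduce Corollary \ref{equi}
and comment on the hypotheses.

\section{Preliminaries}\label{prelim}

\subsection{Background from provability logic}

Modal formulas are built from propositional variables by Boolean connectives
and $\lozenge$, with $\Box=\neg\lozenge\neg$. The logic $\GL$ is the least
normal modal logic containing
$\Box(\Box\varphi\to\varphi)\to\Box\varphi$.

A valuation $v$ on a strict partial order $\prec$ assigns a set of points to
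each variable. It extends to all formulas by the Boolean operations and the rule
\[
k\in v(\lozenge\psi)\iff i\in v(\psi)\text{ for some }i\prec k.
\]

\begin{proposition}[Segerberg \cite{segerberg}]\label{seg}
If $\GL\nvdash\varphi$, then $\varphi$ fails at some point of a finite strict
partial order under some valuation.
\end{proposition}

Place copies of all finite strict partial orders on consecutive intervals of
$\omega$, numbering each along a linear extension and leaving points of
different intervals incomparable. From now on $\prec$ denotes the resulting
order on $\omega$. Thus $i\prec k$ implies $i<k$, and every non-theorem of $\GL$
fails somewhere in $(\omega,\prec)$ under some valuation.

A valuation $\nu$ on the ordinals is extended in the same way, using the rule
\[
\alpha\in\nu(\lozenge\psi)\iff
\nu(\psi)\cap\alpha\text{ belongs to some normal measure on }\alpha.
\]
Equivalently, $\alpha\in\nu(\Box\psi)$ iff $\nu(\psi)\cap\alpha\in\MM_\alpha$.
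We say that $\GL$ is \emph{complete} for
$\langle\MM_\alpha:\alpha\in On\rangle$ if each of its non-theorems fails at
some ordinal under some valuation.

\subsection{Background from set theory}

Let $U$ be a normal measure on $\alpha$, with ultrapower map $j_U:V\to M_U$.
The model $M_U$ is closed under $\alpha$-sequences, and
$[f]_U=j_U(f)(\alpha)$. The Mitchell order is the well-founded order given by
$U'\lhd U$ iff $U'\in M_U$. We write $o(U)$ for the rank of $U$ and $o(\alpha)$
for the height of the order, so that $o(\alpha)=0$ when $\alpha$ is not
measurable. The following facts are standard \cite{mitchell,jech}.

\begin{enumerate}
\item[(M1)] Every $i<o(\alpha)$ is the rank of a normal measure on $\alpha$.
Also $o(U)=o(\alpha)^{M_U}$, so if $o(U)=i<\omega$, then
$\{\beta<\alpha:o(\beta)=i\}\in U$.

\item[(M2)] The normal measures on $\alpha$ in the sense of $M_U$ are exactly
the $U'\lhd U$. For such $U'$, the model $M_U$ correctly computes $o(U')$ and
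$[f]_{U'}$ for every $f:\alpha\to V_\alpha$. In particular, it contains every
subset of $\alpha^+$ that lies in $M_{U'}$.

\item[(M3)] If $w$ is a well-ordering of $\alpha$ of type $\xi$, and $f(\beta)$
is the type of $w$ restricted to $\beta$, then $[f]_U=\xi$.
\end{enumerate}

A forcing is \emph{$\mu$-closed} if descending sequences of length less than
$\mu$ have lower bounds. For inaccessible $\alpha$, let
$\E{\alpha}=\{\xi<\alpha^+:\operatorname{cf}(\xi)=\alpha\}$, and call
$S\subseteq\E{\alpha}$ \emph{thin} if $\E{\alpha}\setminus S$ is stationary. Let
$\QQ(S)$ consist of the nonempty closed bounded subsets of $\alpha^+$ disjoint
from $S$, ordered by end extension. This forcing adds a club disjoint from $S$.
It is $\alpha$-closed, since $S$ has no points of cofinality less than $\alpha$.

The next two lemmas are known, and we include their proofs. For the first, see
\cite{as}. The second is the case of \cite{hamkins} that we need.

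\begin{lemma}\label{club}
If $S\subseteq\E{\alpha}$ is thin, then $\QQ(S)$ adds no $\alpha$-sequences of
ordinals, and every stationary $T\subseteq\E{\alpha}\setminus S$ remains
stationary.
\end{lemma}

\begin{proof}
Fix such a $T$, a condition $q$, a name $\dot f$ for an $\alpha$-sequence of
ordinals and a name $\dot C$ for a club in $\alpha^+$. Since
$\alpha^{<\alpha}=\alpha$ and $T$ is stationary, these objects belong to an
elementary submodel $N$ of some large $H(\theta)$ such that $|N|=\alpha$,
${}^{<\alpha}N\subseteq N$ and $\delta=N\cap\alpha^+\in T$. Build a descending
$\alpha$-sequence of conditions from $N$ that starts with $q$ and meets every
dense set in $N$. Its union has supremum $\delta\notin S$, so adding $\delta$
gives a condition. This condition decides all of $\dot f$ and forces
$\delta\in\dot C\cap T$.
\end{proof}

\begin{lemma}\label{restrict}
Let $V=V_0[r]$, where $r$ is a Cohen real over $V_0$, and let $V[G]$ be an
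extension of $V$ by an $\omega_1$-closed forcing $\PP$. If $W$ is a normal
measure on $\alpha$ in $V[G]$, then $W\cap V$ belongs to $V$, and hence is a
normal measure there.
\end{lemma}

\begin{proof}
Every subset of $\alpha$ in $V$ is a countable union of sets from $V_0$. So
$W\cap V_0$ generates $W\cap V$, and it suffices to show that $W\cap V_0\in V$.

Suppose not, and work in $V_0$. Let $(c,\dot p_0)\in 2^{<\omega}*\dot\PP$ force
that $\dot W$ is a normal measure on $\alpha$ with
$\dot W\cap V_0\notin V_0[\dot r]$. Then $c$ forces that no extension of
$\dot p_0$ decides ``$X\in\dot W$'' for all $X\in\mathcal P(\alpha)^{V_0}$.
List the extensions of $c$ as $\langle c_n:n<\omega\rangle$. Given $\dot p_n$,
choose $d_n$ extending $c_n$ and $X_n\subseteq\alpha$ such that $d_n$ forces
that $\dot p_n$ does not decide ``$X_n\in\dot W$''. By mixing names, choose
$\dot p_{n+1}$, forced to extend $\dot p_n$, with
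\[
(d_n{}^\frown0,\dot p_{n+1})\Vdash X_n\notin\dot W
\quad\text{and}\quad
(d_n{}^\frown1,\dot p_{n+1})\Vdash X_n\in\dot W.
\]
Let $\dot p$ name a lower bound of the $\dot p_n$. As $\dot W$ is forced to be
countably complete, there are $\beta<\alpha$ and $(c_n,\dot q)\le(c,\dot p)$
forcing $\forall m\,(X_m\in\dot W\leftrightarrow\beta\in X_m)$. So
$(c_n,\dot q)$ decides ``$X_n\in\dot W$''. But its extensions
$(d_n{}^\frown0,\dot q)$ and $(d_n{}^\frown1,\dot q)$ decide this statement in
opposite ways, a contradiction.
\end{proof}

\section{Completeness of $\GL$ for the normal measure filters}\label{proof}

Let $V_0$ satisfy the hypotheses of Theorem \ref{main}, and let $V=V_0[r]$ for a
Cohen real $r$. By the L\'evy--Solovay theorem \cite{ls}, the normal measures of
$V$ are exactly the filters generated by the normal measures $U$ of $V_0$, and
their ultrapowers are the models $M_U[r]$. So the relation $\lhd$ passes to the
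generated measures, and $V$ still satisfies the hypotheses. We work in $V$. In
particular, \emph{$o(\alpha)$ and $o(U)$ are always computed in $V$}.

Let $\kappa_n$ be the least ordinal with $o(\kappa_n)\ge n$, so $\kappa_0=0$. By
(M1), $o(\kappa_n)=n$ and $\kappa_n<\kappa_{n+1}$. Let $\lambda=\sup_n\kappa_n$,
and let $I$ be the set of inaccessible cardinals below $\lambda$. Given a
sequence $\vec S=\langle S_\alpha:\alpha\in I\rangle$ of thin sets
$S_\alpha\subseteq\E{\alpha}$ and a normal measure $U$ on $\alpha\in I$, put
\[
S_U=[\beta\mapsto S_\beta]_U=j_U(\vec S)_\alpha\subseteq\E{\alpha}.
\]
We first choose $\vec S$ so that it encodes the order $\prec$.

\begin{lemma}\label{sets}
There are such a sequence $\vec S$ and a set $Z\subseteq\lambda$ containing
every $\kappa_n$ with the following property. If $U$ is a normal measure on
$\alpha\in Z$, then $Z\cap\alpha\in U$ and
\begin{equation}\label{star}\tag{$*$}
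S_U\subseteq S_\alpha\text{ if }o(U)\prec o(\alpha),\qquad
S_U\setminus S_\alpha\text{ is stationary otherwise.}
\end{equation}
\end{lemma}

\begin{proof}
We define $\vec S$ separately on each interval $(\kappa_{n-1},\kappa_n]$. Fix
$n\ge1$ and write $\kappa=\kappa_n$. By linearity, the normal measures on
$\kappa$ form a chain $U_0\lhd\dots\lhd U_{n-1}$, with $o(U_k)=k$.

An Ulam matrix gives pairwise disjoint sets
$A_0,\dots,A_{n+1}\subseteq\E{\kappa}$ that lie in $M_{U_0}$ and are stationary
in $V$. Indeed, take in $M_{U_0}$ a sequence of injections
$e_\eta:\eta\to\kappa$, for $\eta<\kappa^+$. The sets
\[
A_{\xi,\gamma}=\{\eta\in\E{\kappa}:\xi<\eta\text{ and }e_\eta(\xi)=\gamma\}
\qquad(\xi<\kappa^+,\ \gamma<\kappa)
\]
belong to $M_{U_0}$. For each $\xi$, some $A_{\xi,\gamma}$ is stationary in $V$.
One $\gamma$ works for infinitely many $\xi$, and for fixed $\gamma$ these sets
are pairwise disjoint.

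For $k\le n$ let $T_k=\bigcup_{i\preceq k}A_i$. This set is thin, as it misses
$A_{n+1}$. For $i<k\le n$,
\begin{equation}\label{tt}\tag{$**$}
T_i\subseteq T_k\text{ if }i\prec k,\qquad
T_i\setminus T_k\supseteq A_i\text{ is stationary otherwise.}
\end{equation}
For $k<n$, the set $T_k$ lies in $M_{U_k}$ by (M2), and it is thin there because
stationarity is downward absolute. So $T_k=[f_k]_{U_k}$, where $f_k(\beta)$ is a
thin subset of $\E{\beta}$ for each $\beta\in I\cap\kappa$. Put
\[
S_\kappa=T_n,\qquad
S_\beta=f_{o(\beta)}(\beta)\quad\text{for }\beta\in I\cap(\kappa_{n-1},\kappa).
\]
Then $S_{U_k}=T_k$ for all $k<n$, by (M1).

Now that $\vec S$ is defined, let $Y$ be the set of $\alpha<\lambda$ such that
\eqref{star} holds for all normal measures $U$ on $\alpha$, and let
\[
Z=\{\alpha\in Y:Y\cap\alpha\in\MM_\alpha\}.
\]
Trivially $\kappa_0\in Z$. For $\kappa=\kappa_n$ as above, \eqref{tt} with $k=n$
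says that $\kappa\in Y$. Let $k<n$. In $M_{U_k}$ the cardinal $\kappa$ has order
$k$, its normal measures are the $U_i$ with $i<k$, and $j_{U_k}(\vec S)$ agrees
with $\vec S$ below $\kappa$ and has value $T_k$ at $\kappa$. By (M2), that
model also computes $o(U_i)=i$ and $S_{U_i}=T_i$. So \eqref{tt} gives
$\kappa\in j_{U_k}(Y)$, that is, $Y\cap\kappa\in U_k$. Hence $\kappa\in Z$.

Finally, let $U$ be a normal measure on $\alpha\in Z$. Then $\alpha\in j_U(Y)$.
By (M2), the set $j_U(Y)\cap\alpha=Y\cap\alpha$ belongs to every normal measure
on $\alpha$ in $M_U$. So $\alpha\in j_U(Z)$, that is, $Z\cap\alpha\in U$.
\end{proof}

Let $\PP$ be the Easton product of the forcings $\QQ(S_\alpha)$, for
$\alpha\in I$. Thus a condition is a partial function $p$ on $I$, with
$p(\alpha)\in\QQ(S_\alpha)$, whose domain is bounded below each member of $I$.
This forcing is $\omega_1$-closed. Let $G$ be $\PP$-generic over $V$, and let
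$C_\alpha\subseteq\alpha^+\setminus S_\alpha$ be the club added at coordinate
$\alpha$. We show that $\GL$ is complete in $V[G]$. Notation such as
$\PP_{<\alpha}$ and $G_{\ge\alpha}$ indicates restriction to the given
coordinates.

\begin{lemma}\label{preserve}
Let $\alpha\in I$.
\begin{enumerate}
\item[(a)] Every $\alpha$-sequence of ordinals in $V[G_{\ge\alpha}]$ belongs to
$V$.
\item[(b)] Every subset of $\alpha$ in $V[G]$ belongs to $V[G_{<\alpha}]$.
\item[(c)] $\PP$ preserves $\alpha^+$ and the stationarity of subsets of
$\E{\alpha}\setminus S_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Force with $\PP_{>\alpha}$, then with $\QQ(S_\alpha)$, and then with
$\PP_{<\alpha}$. The first factor is $\alpha^{++}$-closed, so it changes neither
$\mathcal P(\alpha^+)$ nor $\QQ(S_\alpha)$. Hence Lemma \ref{club} applies to
the second. The third has size at most $\alpha$, so it preserves $\alpha^+$ and
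its stationary subsets. This proves (a) and (c). A subset of $\alpha$ in $V[G]$
has a $\PP_{<\alpha}$-name in $V[G_{\ge\alpha}]$ coded by a subset of
$\alpha\times\PP_{<\alpha}$. By (a) this name is in $V$, which proves (b).
\end{proof}

In the next two lemmas, $U$ is a normal measure of $V$ on some $\alpha\in I$.

\begin{lemma}\label{survive}
If $S_U\subseteq S_\alpha$, then $U$ extends to a normal measure in $V[G]$.
\end{lemma}

\begin{proof}
Write $j:V\to M$ for $j_U$. We have
\[
j(\PP_{<\alpha})\cong\PP_{<\alpha}\times\QQ(S_U)\times\RR,
\]
where $\RR$, the part above $\alpha$, is $\alpha^+$-closed in $M$. Work in
$V[G_{\ge\alpha}]$, where $M$ is still closed under $\alpha$-sequences by Lemma
\ref{preserve}(a). Since $C_\alpha$ is a club disjoint from $S_U$, the set
\[
D=\{(q,s)\in\QQ(S_U)\times\RR:\max q\in C_\alpha\}
\]
is dense and $\alpha^+$-closed. By GCH in $V$, the model $M$ contains at most
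$|j(2^\alpha)|\le(2^\alpha)^\alpha=\alpha^+$ dense open subsets of
$\QQ(S_U)\times\RR$. Meeting them one at a time along a descending sequence in
$D$, we obtain an $M$-generic filter $H\in V[G_{\ge\alpha}]$ on
$\QQ(S_U)\times\RR$.

The filter $G_{<\alpha}$ is generic over $V[G_{\ge\alpha}]\supseteq M[H]$, so
$G_{<\alpha}\times H$ is generic over $M$. As $j$ fixes every condition of
$\PP_{<\alpha}$, it lifts in $V[G]$ to
\[
j^*:V[G_{<\alpha}]\to M[G_{<\alpha}\times H].
\]
By Lemma \ref{preserve}(b), the domain of $j^*$ contains all subsets of $\alpha$
in $V[G]$, and so all $\alpha$-sequences of them. Therefore
$\{X\subseteq\alpha:\alpha\in j^*(X)\}$ is a normal measure in $V[G]$. It
extends $U$.
\end{proof}

\begin{lemma}\label{die}
If $S_U\setminus S_\alpha$ is stationary in $V$, then $U$ does not extend to a
normal measure in $V[G]$.
\end{lemma}

\begin{proof}
Suppose that $W\supseteq U$ is a normal measure in $V[G]$, and let
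$C=[\beta\mapsto C_\beta]_W$. Successors of members of $I$ are preserved, so by
\L o\'s's theorem $C$ is a club in $\alpha^+$. By Lemma \ref{preserve}(c) there
is $\xi\in C\cap S_U$. Take in $V$ a well-ordering of $\alpha$ of type $\xi$.
Applying (M3) in $V$ and in $V[G]$, we get a single function $f\in V$ with
$[f]_U=\xi=[f]_W$. Then
\[
\{\beta:f(\beta)\in S_\beta\}\in U\subseteq W
\quad\text{and}\quad
\{\beta:f(\beta)\in C_\beta\}\in W.
\]
This is impossible, since $S_\beta\cap C_\beta=\emptyset$ for all $\beta\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Partition $Z$ into the sets $Z_k=\{\alpha\in Z:o(\alpha)=k\}$, for $k<\omega$.
Note that $\kappa_k\in Z_k$. In $V[G]$, the following hold for every
$\alpha\in Z_k$.
\begin{enumerate}
\item For each $i\prec k$, some normal measure on $\alpha$ contains
$Z_i\cap\alpha$.
\item Each normal measure on $\alpha$ contains $Z_i\cap\alpha$ for some
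$i\prec k$.
\end{enumerate}
Indeed, by (M1) and Lemma \ref{sets}, every normal measure $U$ of $V$ on
$\alpha$ contains $Z_{o(U)}\cap\alpha$. If $i\prec k$, then $i<k$, so there is
such a $U$ with $o(U)=i$. It extends to $V[G]$ by \eqref{star} and Lemma
\ref{survive}, which gives (1). If $W$ is a normal measure on $\alpha$ in
$V[G]$, then $U=W\cap V$ is a normal measure of $V$ by Lemma \ref{restrict}. By
\eqref{star} and Lemma \ref{die} we have $o(U)\prec k$, which gives (2).

Given a valuation $v$ on $(\omega,\prec)$, put $\nu(x)=\bigcup_{i\in v(x)}Z_i$
for each variable $x$, and extend $\nu$ to all formulas in $V[G]$. We claim that
\[
\alpha\in\nu(\psi)\iff k\in v(\psi)
\qquad\text{for all }k<\omega\text{ and }\alpha\in Z_k.
\]
We argue by induction on $\psi$; variables and Boolean connectives are
immediate. If the claim holds for $\psi$, then a normal measure containing
$Z_i\cap\alpha$ contains $\nu(\psi)\cap\alpha$ exactly when $i\in v(\psi)$. So,
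by (1) and (2), $\alpha\in\nu(\lozenge\psi)$ iff $i\in v(\psi)$ for some
$i\prec k$. This is the claim for $\lozenge\psi$.

If $\GL\nvdash\varphi$, choose $v$ and $k$ with $k\notin v(\varphi)$. Then
$\varphi$ fails at $\kappa_k$ under $\nu$.
\end{proof}

\section{Concluding remarks}\label{remarks}

We first settle the consistency strength.

\begin{proof}[Proof of Corollary \ref{equi}]
One direction is due to Blass \cite{blass}. The formula $\neg\lozenge^n\top$ is
not a theorem of $\GL$, so completeness gives an ordinal satisfying
$\lozenge^n\top$. By induction on $n$, any such ordinal has Mitchell order at
least $n$.

For the other direction we use a theorem of Mitchell
\cite{mitchell,mitchell2} (see also \cite[Chapter 19]{jech}): if there are
cardinals of every finite Mitchell order, then the same is true in an inner
model $L[\vec U]$ that satisfies GCH and whose Mitchell order is linear. Apply
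Theorem \ref{main} to that model.
\end{proof}

The Mitchell topology $\tau_M$ is the topology on the ordinals whose derivative
operator is the above interpretation of $\lozenge$. All our countermodels lie
below $\lambda$. So in $V[G]$ the logic $\GL$ is complete for the space
$(\gamma,\tau_M)$ whenever $\gamma\ge\lambda$. As $\lambda$ is below every
strong cardinal of the ground model, this recovers the topological corollary of
\cite{gz}, which answered a question of Beklemishev and Joosten.

The forcing cannot be omitted from Theorem \ref{main}. When the Mitchell order
is linear, each measurable cardinal has only one normal measure of rank $0$, so
the non-theorem
\[
\Box(\Box\bot\to x)\vee\Box(\Box\bot\to\neg x)
\]
holds at every ordinal. This is essentially Donder's observation reported in
\cite{blass}. On the other hand, our proof uses linearity only in Lemma
\ref{sets}, to control the sets $S_U$ for all normal measures $U$ on $\kappa_n$
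at once. We do not know whether this use can be avoided.

\begin{question}
Does every model of ZFC with cardinals of all finite Mitchell orders have a
generic extension in which $\GL$ is complete for
$\langle\MM_\alpha:\alpha\in On\rangle$?
\end{question}

\end{document}
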